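# Which lattices of attractors lift?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalies, Mischaikow and Vandervorst proved that every finite lattice of attractors lifts to a lattice of attracting neighborhoods. We determine exactly which lattices, finite or infinite, always lift. They are the lattices whose Priestley space has continuously varying order intervals. The precise condition is different for invertible, surjective and general systems. When it holds, the lift can be chosen to consist of trapping regions. The conditions for surjective and general systems also give, on finite-dimensional spaces, lifts to Lyapunov functions and compact attracting blocks. The full attractor lattice can fail to lift for smooth flows on any closed manifold of dimension at least two.

## 1. Introduction

### Setting and known results

A *system* is a continuous semigroup action $(\varphi_t)_{t\in\mathbb T^+}$ on a nonempty compact metric space $X$, with $\varphi_0=\mathrm{id}$ and $\mathbb T=\mathbb Z$ or $\mathbb R$. It is *surjective* or *invertible* if every $\varphi_t$ is. Lattices are bounded and distributive with $0\ne1$, and homomorphisms preserve $0$ and $1$.

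As in [4, §4] and [5], an *attracting neighborhood* is any set $U$ with $\omega(U)\subset\operatorname{int}U$. The set $\omega(U)$ is then an *attractor*. A *trapping region* is a forward invariant attracting neighborhood. The map $\omega:\mathsf{ANbhd}(\varphi)\to\mathsf{Att}(\varphi)$ is a lattice epimorphism, and $\mathsf{Att}(\varphi)$ is countable.

A *lift* of an embedding $L\to\mathsf{Att}(\varphi)$, $a\mapsto A_a$, is a homomorphism $k:L\to\mathsf{ANbhd}(\varphi)$ with $\omega(k(a))=A_a$. It is automatically injective.

**Theorem** (Kalies–Mischaikow–Vandervorst [4, Theorem 1.2]). *If $L$ is finite, every embedding $L\to\mathsf{Att}(\varphi)$ has a lift.*

The invertible case is due to Robbin and Salamon [9], who also studied lattices of Lyapunov functions. The index filtrations of Franzosa and Mischaikow [3] are closely related. The sequel [5] lifts finite lattices to unions of grid cells. Kalies and Vandervorst [6] treat infinite attractor lattices and identify the Priestley space of $\mathsf{Att}(\varphi)$ with the ordered space of chain components. To my knowledge, all previous general lifting theorems assume that $L$ is finite, and no counterexample for infinite $L$ has appeared.

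### New results

Let $L$ be countable. Its *Priestley space* is the compact metrizable space
$$P=\operatorname{Hom}(L,\{0,1\})\subset\{0,1\}^L,$$
ordered pointwise. By Priestley duality [8], $a\mapsto\{p:p(a)=1\}$ is an isomorphism from $L$ onto the lattice of clopen up-sets of $P$. For $S\subset P$ and $q\in P$ put
$$[S,q]=\{p\in P:\ p\le q,\ \text{and } s\le p\text{ for all }s\in S\}.$$

A sequence $(S_n,q_n)$ *brackets* $p\in P$ if $S_n\le q_n$ for all $n$ and, for each $a\in L$ and all sufficiently large $n$,
$$s(a)\le p(a)\le q_n(a)\qquad\text{for all } s\in S_n .$$

**Definition.** $L$ satisfies $(C_{\rm all})$ if, whenever $(S_n,q_n)$ brackets $p$, there are $p_n\in[S_n,q_n]$ with $p_n\to p$. Condition $(C_{\rm sur})$ requires this only for nonempty sets $S_n$. Condition $(C_{\rm inv})$ requires it only for singletons.

Each $[S_n,q_n]$ is compact and contains $q_n$, so the conclusion says that $\operatorname{dist}(p,[S_n,q_n])\to0$. We may therefore pass to subsequences when verifying it. Finite lattices satisfy all three conditions, with $p_n=p$ for large $n$.

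**Theorem A.** *Fix $\mathbb T$, and let $\kappa\in\{\mathrm{all},\mathrm{sur},\mathrm{inv}\}$ denote the class of all, of surjective, or of invertible systems. For a countable lattice $L$ the following are equivalent.*

1. *$L$ satisfies $(C_\kappa)$.*
2. *For every system of class $\kappa$, every embedding $L\to\mathsf{Att}(\varphi)$ has a lift consisting of trapping regions.*
3. *For every system of class $\kappa$, every embedding $L\to\mathsf{Att}(\varphi)$ has a lift.*
4. *For every system of class $\kappa$ with $\dim X\le1$, every isomorphism $L\to\mathsf{Att}(\varphi)$ has a lift.*

Thus $(C_{\rm all})$ is the weakest hypothesis on the lattice that can replace finiteness in [4, Theorem 1.2(i)]. Taking complements gives the corresponding result for repellers, with the condition imposed on the opposite lattice.

**Theorem B.** *Let $a\mapsto A_a$ embed $L$ in $\mathsf{Att}(\varphi)$. Assume $(C_{\rm all})$, or assume $(C_{\rm sur})$ and that $\varphi$ is surjective. If $X$ is finite-dimensional or $L$ is finite, there are continuous functions $\lambda_a:X\to[0,1]$ such that:*

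1. *$\lambda_0=0$, $\lambda_1=1$, $\lambda_{a\vee b}=\max(\lambda_a,\lambda_b)$ and $\lambda_{a\wedge b}=\min(\lambda_a,\lambda_b)$;*
2. *$\lambda_a=1$ on $A_a$ and $\lambda_a=0$ on the dual repeller $A_a^*$;*
3. *$\lambda_a(\varphi_tx)\ge\lambda_a(x)$, strictly if $t>0$ and $0<\lambda_a(x)<1$.*

*In particular, $k(a)=\{\lambda_a\ge\frac12\}$ is a lift by compact sets with $\varphi_t(k(a))\subset\operatorname{int}k(a)$ for all $t>0$.*

**Theorem C.** *Every closed smooth manifold of dimension at least $2$ carries a $C^\infty$ flow for which $\omega:\mathsf{ANbhd}(\varphi)\to\mathsf{Att}(\varphi)$ has no homomorphic section.*

Section 6 gives classes of infinite lattices that satisfy the conditions and shows that the three conditions are distinct. It also shows that $(C_{\rm inv})$ does not suffice for Theorem B, even for flows.

## 2. Preliminaries

Write $x\preceq y$ if $y=\varphi_tx$ for some $t\ge0$. Put $\theta(t)=\min(1,\max(0,t))$. For an attractor $A$ let $A^*=\{x:\omega(x)\cap A=\varnothing\}$, and call $X\setminus A^*$ the *basin* of $A$. We use three facts from [4].

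- **(F1)** $A$ is compact and invariant, $A^*$ is compact and disjoint from $A$, and $x\in A^*$ if and only if $\varphi_tx\in A^*$. Sending an attractor to its basin embeds $\mathsf{Att}(\varphi)$ in the lattice of subsets of $X$ (Propositions 3.1, 3.16, 4.7).
- **(F2)** $U$ is an attracting neighborhood with $\omega(U)=A$ if and only if $A\subset\operatorname{int}U$ and $\operatorname{cl}U\cap A^*=\varnothing$ (Proposition 3.21).
- **(F3)** A compact invariant set $A$ is an attractor if it has a compact neighborhood $N$ containing no backward orbit through a point of $N\setminus A$ (Lemma 3.11).

Applying (F2) to a small compact neighborhood of $A\cup\{x\}$ gives
$$x_n\to x\notin A^*,\quad t_n\to\infty,\quad \varphi_{t_n}x_n\to y\qquad\Longrightarrow\qquad y\in A. \tag{1}$$

Fix an embedding $a\mapsto A_a$. Homomorphisms $k:L\to2^X$ correspond to maps $\pi:X\to P$ through $k(a)=\{x:\pi(x)(a)=1\}$. By (F2), $k$ is a lift exactly when, for every $a$,
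$$\pi(\cdot)(a)=1\text{ on a neighborhood of }A_a,\qquad \pi(\cdot)(a)=0\text{ on a neighborhood of }A_a^*. \tag{2}$$

Define $w(x)\in\{0,1\}^L$ by $w(x)(a)=1\iff x\notin A_a^*$. By (F1), $w(x)\in P$ and $w$ is constant along orbits. Let $S(x)$ be the set of all $w(y)$, where $y$ is a limit point, as time tends to $-\infty$, of some backward orbit through $x$. Then
$$x\in A_a\iff s(a)=1\text{ for some }s\in S(x). \tag{3}$$
The forward implication holds because $A_a$ is compact and invariant. The converse follows from (1).

If $\varphi$ is surjective, $S(x)$ is nonempty. If $\varphi$ is invertible and $x\in A_a$, the unique backward orbit of $x$ lies in $A_a$, so every $s\in S(x)$ has $s(a)=1$. Together with (3), this shows that $S(x)$ is a singleton for invertible systems.

Put
$$I(x)=[S(x),w(x)]=\{p\in P:\ p(a)=1\text{ if }x\in A_a,\ \ p(a)=0\text{ if }x\in A_a^*\}.$$
This closed set contains $w(x)$, and $x\preceq y$ implies $I(y)\subset I(x)$.

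## 3. Lifting to trapping regions

We prove 1 ⇒ 2 in Theorem A. Assume that $L$ satisfies $(C_\kappa)$ and that $\varphi$ has class $\kappa$. These assumptions are used only through the next lemma.

**Lemma 3.1.** *Suppose $x_n\to x$, $p\in I(x)$, $q_n\in I(x_n)$, and $p\le\liminf q_n$ pointwise. Then there are $p_n\in I(x_n)$ with $p_n\le q_n$ and $p_n\to p$. One may always take $q_n=w(x_n)$.*

*Proof.* If $p(a)=0$, then $x\notin A_a$, so $x_n\notin A_a$ for large $n$. By (3), $(S(x_n),q_n)$ brackets $p$, and $(C_\kappa)$ applies. The last assertion holds because basins are open. ∎

A *labeling* is a map $\pi:X\to P$ such that $\pi(x)\in I(x)$ for all $x$, and $\pi(x)\le\pi(y)$ whenever $x\preceq y$. For example, $w$ is a labeling. We seek a labeling that satisfies (2).

**Lemma 3.2.** *If $\pi$ is a labeling, $x_n\preceq y_n$, $x_n\to x$ and $y_n\to y$, then $\pi(x)\le\pi(y)$.*

*Proof.* Write $y_n=\varphi_{t_n}x_n$. If $(t_n)$ has a bounded subsequence, then $x\preceq y$. Otherwise suppose $\pi(x)(a)=1$. Then $x\notin A_a^*$, so $y\in A_a$ by (1), and $\pi(y)(a)=1$. ∎

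A *constraint* is a triple $(K,a,v)$ with $K\subset X$ compact, $a\in L$ and $v\in\{0,1\}$. A labeling *satisfies* it if $\pi(x)(a)=v$ for all $x\in K$. Let $K^\varepsilon$ denote the closed $\varepsilon$-neighborhood of $K$.

**Lemma 3.3.** *If a labeling $\pi$ satisfies $(K_j,a_j,v_j)$ for $1\le j\le m$, then for some $\varepsilon>0$ there is a labeling satisfying all the constraints $(K_j^\varepsilon,a_j,v_j)$.*

*Proof.* **Step 1: labels that can be continued backward.** Let $G_0^\varepsilon(z)$ be the set of $p\in I(z)$ such that, for every $j$:

- if $v_j=0$ and $z\in K_j^\varepsilon$, then $p(a_j)=0$;
- if $v_j=1$ and $x\preceq z$ for some $x\in K_j^\varepsilon$, then $p(a_j)=1$.

Define recursively
$$G_{d+1}^\varepsilon(z)=\{p\in G_0^\varepsilon(z):\ \text{for every }x\preceq z\text{ there is }p'\in G_d^\varepsilon(x)\text{ with }p'\le p\}.$$

*Claim.* Fix $d$. If $\varepsilon_n\to0$, $z_n\to z$, $p_n\in I(z_n)$ and $p_n\to\pi(z)$, then $p_n\in G_d^{\varepsilon_n}(z_n)$ for large $n$.

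Suppose the claim fails for $d=0$. Along a subsequence, the condition for one fixed $j$ is violated. If $v_j=0$, then $z\in K_j$, so $\pi(z)(a_j)=0$. If $v_j=1$, we may assume that the points $x_n\preceq z_n$ of $K_j^{\varepsilon_n}$ converge to a point of $K_j$. Lemma 3.2 then gives $\pi(z)(a_j)=1$. In both cases $p_n(a_j)=v_j$ eventually, a contradiction.

Suppose the claim holds for $d$ and fails for $d+1$. Along a subsequence there are $x_n\preceq z_n$, converging to some $x$, such that no element of $G_d^{\varepsilon_n}(x_n)$ lies below $p_n$. We have $p_n\in I(x_n)$, and $\pi(x)\le\pi(z)=\lim p_n$ by Lemma 3.2. Lemma 3.1 gives $p_n'\in I(x_n)$ with $p_n'\le p_n$ and $p_n'\to\pi(x)$. By induction $p_n'\in G_d^{\varepsilon_n}(x_n)$ eventually. This contradiction proves the claim.

It follows that for some $\varepsilon>0$ all the sets $G_m^\varepsilon(z)$, $z\in X$, are nonempty. Otherwise there are $\varepsilon_n\to0$ and $z_n\to z$ with $G_m^{\varepsilon_n}(z_n)=\varnothing$. Lemma 3.1 supplies $p_n\in I(z_n)$ tending to $\pi(z)$, which contradicts the claim. Fix such an $\varepsilon$, and write $G_d=G_d^\varepsilon$.

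**Step 2: the new labeling.** Call $z$ an *exit point* if, for some $j$ with $v_j=0$, we have $z\in K_j^\varepsilon$ and $\varphi_tz\notin K_j^\varepsilon$ for all $t>0$. Let $h(x)$ be the number of times $t\ge0$ at which $\varphi_tx$ is an exit point. Each $j$ contributes at most one such time, so $h(x)\le m$.

For each exit point $z$ we choose $\sigma(z)\in G_{m+1-h(z)}(z)$, by recursion on $h(z)$. If $h(z)=1$, choose any element. Otherwise let $z'$ be the next exit point on the orbit of $z$. Then $h(z')=h(z)-1$, so the definition of the sets $G_d$ lets us choose $\sigma(z)\le\sigma(z')$.

Let $\pi'(x)=\sigma(z)$, where $z$ is the first exit point on the forward orbit of $x$, time $0$ included. If there is none, let $\pi'(x)=w(x)$. Since $I(z)\subset I(x)$ and $\sigma(z)\le w(z)=w(x)$, the map $\pi'$ is a labeling.

Let $x\in K_j^\varepsilon$. We check that $\pi'(x)(a_j)=v_j$.

Suppose $v_j=1$. If $\pi'(x)=\sigma(z)$, the assertion follows from $\sigma(z)\in G_0(z)$. Otherwise $\pi'(x)=w(x)$ dominates an element of the nonempty set $G_0(x)$, and the assertion follows again.

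Suppose $v_j=0$. If the orbit of $x$ has a last visit $z$ to $K_j^\varepsilon$, then $\pi'(x)(a_j)\le\sigma(z)(a_j)=0$. Otherwise the closed set of visiting times is unbounded, and there is $y\in\omega(x)\cap K_j^\varepsilon$. Since $G_0(y)\ne\varnothing$, we have $y\notin A_{a_j}$. By (1), $x\in A_{a_j}^*$, so $\pi'(x)(a_j)=0$. ∎

*Proof of 1 ⇒ 2.* Enumerate $L=\{a_1,a_2,\dots\}$. Every labeling satisfies $(A_a,a,1)$ and $(A_a^*,a,0)$ for every $a$. Applying Lemma 3.3 repeatedly, we obtain compact neighborhoods $K_n^1$ of $A_{a_n}$ and $K_n^0$ of $A_{a_n}^*$ such that each finite set of the constraints $(K_n^v,a_n,v)$ is satisfied by some labeling.

The labelings form a closed subset of the compact product $P^X$, and each constraint is a closed condition. Hence one labeling $\pi$ satisfies all the constraints. It satisfies (2), so it defines a lift. The sets $k(a)$ are forward invariant because $\pi$ is nondecreasing along orbits. ∎

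## 4. Necessity

The implications 2 ⇒ 3 ⇒ 4 are trivial. We prove 4 ⇒ 1 using a Bebutov-type shift on a space of paths.

Suppose $(C_\kappa)$ fails. After passing to a subsequence, there are a sequence $(S_n,q_n)$ of the appropriate type bracketing some $p$, and an open neighborhood $O$ of $p$, such that
$$[S_n,q_n]\cap\operatorname{cl}O=\varnothing\qquad\text{for all }n. \tag{4}$$
By compactness we may replace each $S_n$ by a finite subset, nonempty if $S_n$ was nonempty.

**The system.** Consider the following paths $\mathbb R\to[0,1]^L$:
$$\beta_{r,r'}(t)=r+\theta(t)(r'-r)\qquad(r\le r'\text{ in }P),$$
$$\gamma_{n,s}(t)=s+\theta(t+n+1)(p-s)+\theta(t-n)(q_n-p)\qquad(s\in S_n).$$
The path $\gamma_{n,s}$ starts at $s$, equals $p$ on $[-n,n]$, and ends at $q_n$. Let $\Gamma$ be the set of all real translates of these paths. Path spaces carry the metrizable topology of locally uniform convergence.

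- If $\kappa=\mathrm{inv}$, let $X=\Gamma$ and $x_n=\gamma_{n,s_n}$, where $S_n=\{s_n\}$.
- Otherwise let $x_n(t)=p+\theta(t-n)(q_n-p)$ for $t\ge0$. Let $X$ consist of the restrictions to $[0,\infty)$ of the paths in $\Gamma$, together with all the paths $x_n(\cdot+\tau)$, $\tau\ge0$.

In the second case, the additional paths are already restrictions of paths in $\Gamma$ whenever $S_n\neq\varnothing$. Let $\varphi_t$ be the shift by $t\in\mathbb T^+$. It is invertible if $\kappa=\mathrm{inv}$ and surjective if $\kappa=\mathrm{sur}$. We identify $P$ with the constant paths. Every forward orbit converges to a point of $P$.

The space $X$ is compact. Indeed, the translates of the paths $\beta_{r,r'}$ form a compact set, since the order of $P$ is closed. For fixed $n$, the translates of the finitely many paths with index $n$ form a compact set together with $P$. For a sequence of paths with $n\to\infty$, we may assume that their initial values $s$, if present, converge to some $r\le p$, and that $q_n\to q\ge p$. The two transitions are $2n$ apart. So a subsequence converges to a constant or to a translate of $\beta_{r,p}$ or $\beta_{p,q}$.

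Also $\dim X\le1$. A nonconstant path $\beta_{r,r'}(\cdot+\tau)$ determines $(r,r',\tau)$, in both the one-sided and two-sided cases. Hence $X$ is a countable union of compact sets, each of which is $P$, an arc, or homeomorphic to a subset of $P^2\times\mathbb R$. Since $\dim P=0$, the countable sum theorem [2, Theorem 1.5.3] applies.

**Its attractors.** Fix $a\in L$. Choose $N$ so that $s(a)\le p(a)\le q_n(a)$ for all $n>N$ and $s\in S_n$. The $a$-coordinate of each path in $X$ then has at least one of two forms:

- it equals $\theta(t-t_0)$ for some $t_0$;
- it equals a constant, $0$ or $1$, outside an interval of length $2N+2$.

Put $\ell=8N+8$ and
$$f(\gamma)=\frac1\ell\int_0^\ell\gamma(t)(a)\,dt,\qquad U=\{f\ge\tfrac12\}.$$
For a path of the second form, $f$ stays within $\frac14$ of the constant along the whole forward orbit. A path of the first form in $U$ has $a$-coordinate $1$ from time $\ell+1$ on. Therefore $\varphi_t(U)\subset\{f\ge\frac34\}$ for $t\ge\ell+1$. So $A_a:=\omega(U)$ is an attractor, and $A_a\cap P=\{r:r(a)=1\}$.

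Now let $A$ be any attractor. A fixed point lies in $A$ exactly when it lies in the basin of $A$. Thus $A\cap P$ is clopen in $P$. It determines the basin, because every orbit converges to a point of $P$. By (F1), $A\mapsto A\cap P$ is an injective lattice homomorphism.

Moreover, $A\cap P$ is an up-set. If $r\in A$ and $r\le r'$, some translate of $\beta_{r,r'}$ is close enough to $r$ to lie in the basin, and its orbit converges to $r'$. By Priestley duality, $a\mapsto A_a$ is an isomorphism $L\to\mathsf{Att}(\varphi)$.

**There is no lift.** For this isomorphism, $w(r)=r$ on $P$, $w(x_n)=q_n$, and $S(x_n)\supset S_n$. Suppose $\pi$ satisfies (2). Then $\pi(x_n)\in I(x_n)\subset[S_n,q_n]$. On the other hand, $x_n\to p$, and $p$ lies in $A_a$ or $A_a^*$ according as $p(a)=1$ or $0$. So (2) gives $\pi(x_n)\to p$, contradicting (4). This completes the proof of Theorem A. ∎

## 5. Lifting to Lyapunov functions

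Let $Q=\operatorname{Hom}(L,[0,1])\subset[0,1]^L$, where $[0,1]$ is a lattice under max and min. This is a compact metrizable space, ordered pointwise. For finite $L$ it is the order complex of $P$, the kind of target used for the Lyapunov maps of [9].

For $\mu\in[0,1]^L$ and $0\le t<1$, let $\mu^t$ be the indicator function of $\{a:\mu(a)>t\}$. Then $\mu\in Q$ if and only if every $\mu^t$ lies in $P$.

### 5.1 An insertion lemma

We use Michael's selection theorem [7, Theorem 1.2] in the following form. Let $Y$ be a finite-dimensional compact metric space. Let $\Psi$ be a lower semicontinuous map from $Y$ to the nonempty closed contractible subsets of a complete metric space. Suppose that for each $z\in\bigcup_y\Psi(y)$ and each neighborhood $V$ of $z$, there is a neighborhood $W$ of $z$ such that every nonempty $\Psi(y)\cap W$ is contractible in $\Psi(y)\cap V$. Then $\Psi$ has a continuous selection.

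**Lemma 5.1.** *Let $Y$ be a compact metric space, and suppose that $Y$ is finite-dimensional or $L$ is finite. For $y\in Y$ let $B(y)\subset P$ and $u(y)\in P$ satisfy $B(y)\le u(y)$. Assume that for each $a$ the sets*
$$\{y:u(y)(a)=0\}\quad\text{and}\quad\{y:b(a)=1\text{ for some }b\in B(y)\}$$
*are closed. Assume $(C_{\rm all})$, or assume $(C_{\rm sur})$ and that every $B(y)$ is nonempty. Then there is a continuous $\mu:Y\to Q$ with $B(y)\le\mu(y)\le u(y)$.*

*Proof.* Let $\Phi(y)=\{\mu\in Q:B(y)\le\mu\le u(y)\}$. For $\mu\le\sigma$ in $Q$ and $s\in[0,1]$ put
$$H_s(\mu,\sigma)=\max(\mu,\min(s,\sigma)).$$
Its threshold at $t$ is $\sigma^t$ if $t<s$, and $\mu^t$ otherwise. So $H_s(\mu,\sigma)$ lies in $Q$, lies between $\mu$ and $\sigma$, and moves continuously from $\mu$ to $\sigma$. Taking $\sigma=u(y)$ shows that the compact set $\Phi(y)$ is contractible.

*Claim.* Let $y_n\to y$ and $\rho\in\Phi(y)$. Let $D_n\subset\Phi(y_n)$ be sets, possibly empty, contained in balls about $\rho$ with radii tending to $0$. Then there are $\sigma_n\in\Phi(y_n)$ with $D_n\le\sigma_n$ and $\sigma_n\to\rho$.

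Fix $\delta>0$. Choose $0=t_0<t_1<\dots<t_{m+1}=1$ with mesh less than $\delta$ and with $t_1,\dots,t_m$ outside the countable set $\rho(L)$. For $i=m,\dots,1$ in turn, choose $p_n^i\to\rho^{t_i}$ in $P$ such that
$$B(y_n)\cup\{\mu^{t_i}:\mu\in D_n\}\cup\{p_n^{i+1}\}\ \le\ p_n^i\ \le\ u(y_n),$$
where $p_n^{m+1}$ is omitted.

This choice is possible because the displayed bounds bracket $\rho^{t_i}$. Indeed, all the lower bounds lie below $u(y_n)$. If $\rho(a)>t_i$, then $u(y)(a)=1$, so $u(y_n)(a)=1$ eventually. If $\rho(a)<t_i$, every element of $B(y)$ vanishes at $a$. For large $n$, so do all elements of $B(y_n)$, all $\mu^{t_i}$ with $\mu\in D_n$, and $p_n^{i+1}$.

Put $p_n^0=u(y_n)$ and $\sigma_n=\sum_{i=0}^m(t_{i+1}-t_i)p_n^i$. Then $\sigma_n^t=p_n^i$ for $t_i\le t<t_{i+1}$. Hence $\sigma_n\in\Phi(y_n)$ and $D_n\le\sigma_n$. Also $\limsup_n|\sigma_n(a)-\rho(a)|\le\delta$ for every $a$. A diagonal argument as $\delta\to0$ proves the claim.

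Now let $\rho\in\Phi(y)$, and let $V$ be a basic product neighborhood of $\rho$ defined by intervals, so that $V$ is order-convex. By the claim there is a ball $W\subset V$ about $\rho$ such that, for all $y'$ near $y$, the set $\Phi(y')\cap W$ has an upper bound $\sigma\in\Phi(y')\cap V$. In particular $\Phi$ is lower semicontinuous. Moreover $H_s(\cdot,\sigma)$ contracts $\Phi(y')\cap W$ inside $\Phi(y')\cap V$. If $\dim Y<\infty$, Michael's theorem applied to $y\mapsto\{y\}\times\Phi(y)\subset Y\times Q$ finishes the proof.

If instead $L$ is finite, put $J(y)=[B(y),u(y)]$. Each set $\{y:p\in J(y)\}$ is open. The set $\Phi(y)$ is the order complex of $J(y)$, a compact contractible polyhedron, and hence an absolute retract. We construct $\mu$ inductively on the closed sets $Y_m=\{y:|J(y)|\le m\}$. For each value $J$ of cardinality $m$, let $Y_J$ be the closed set $\{y:J(y)\subset J\}$. Extend $\mu$ from $Y_J\cap Y_{m-1}$ to a map from $Y_J$ into the order complex of $J$. Distinct such sets $Y_J$ meet only within $Y_{m-1}$, so the extensions agree. ∎

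### 5.2 Proof of Theorem B

**Step 1: reduction to continuous time.** If $\mathbb T=\mathbb Z$, pass to the suspension semiflow on
$$\widetilde X=(X\times[0,1])/\big((x,1)\sim(\varphi_1x,0)\big).$$
This space is compact and metrizable, and $\dim\widetilde X\le\dim X+1$ by the countable sum theorem. The suspension is surjective if $\varphi$ is.

By (1), every compact set disjoint from the image of $A_a^*\times[0,1]$ has its $\omega$-limit set in the image of $A_a\times[0,1]$. The latter image is invariant, so it is an attractor, and the former is its dual repeller. By (F1) these attractors again give an embedding of $L$. Functions as in Theorem B on $\widetilde X$ restrict to such functions on $X\times\{0\}$. So we may assume $\mathbb T=\mathbb R$.

**Step 2: auxiliary functions.** We recall Conley's construction [1]. Choose a continuous $f_a:X\to[0,1]$ with $f_a^{-1}(1)=A_a$ and $f_a^{-1}(0)=A_a^*$, and put
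$$m_a(x)=\inf_{t\ge0}f_a(\varphi_tx),\qquad g_a(x)=\int_0^\infty e^{-t}m_a(\varphi_tx)\,dt .$$
The function $m_a$ is continuous on the basin by (1), and at points of $A_a^*$ because $0\le m_a\le f_a$. It is nondecreasing along orbits and tends to $1$ along orbits in the basin. Hence $g_a$ is continuous, $g_a^{-1}(1)=A_a$, and $g_a^{-1}(0)=A_a^*$. Along orbits, $g_a$ increases strictly while it lies in $(0,1)$.

Enumerate $L=\{a_1,a_2,\dots\}$, with repetitions if $L$ is finite. For a binary word $c=c_1\dots c_n$ with $n\ge1$, put
$$d_c=\sum_{j:\,c_j=0}g_{a_j},\qquad e_c=\sum_{j:\,c_j=1}(1-g_{a_j}),\qquad M_c=\{d_c=e_c=0\}.$$
Along orbits, $e_c$ is nonincreasing and $d_c$ is nondecreasing. The function $d_c$ increases strictly while it lies in $(0,1)$. If $d_c(x)>0$, its limit along the orbit is at least $1$. If $d_c(x)=0$, it remains $0$.

**Step 3: labels on disjoint sections.** List the words in order of nondecreasing length. For each word $c$ in turn we choose $\eta_c\in(0,1)$, which determines
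$$W_c=\{d_c,e_c\le\eta_c\},\qquad V_c=\{d_c,e_c<\eta_c/2\},\qquad \Sigma_c=\{d_c=\eta_c,\ e_c\le\eta_c\}.$$
These sets may be empty. A forward orbit meets $\Sigma_c$ at most once. We also choose a continuous $\mu_c:W_c\to Q$. We require:

- **(i)** $W_c$ misses all earlier sections $\Sigma_{c'}$, and $W_c\subset V_{c'}$ for every nonempty proper prefix $c'$ of $c$.
- **(ii)** $\mu_c(x)(a)=1$ if $x\in A_a$, and $\mu_c(x)(a)=0$ if $x\in A_a^*$.
- **(iii)** $|\mu_c(x)(a_j)-c_j|<\frac13$ for $j\le|c|$.
- **(iv)** If $c\ne c'$, $z\in\Sigma_c$, $z'\in\Sigma_{c'}$ and $z\preceq z'$, then $\mu_c(z)(a)\ge\frac13$ implies $\mu_{c'}(z')(a)>\frac23$.

Suppose the earlier choices have been made. Let $F$ be the finite disjoint union of the earlier sections, and let $\mu:F\to Q$ be the resulting continuous map. For an earlier word $c'$, the function $d_{c'}$ is integer-valued on $M_c$. So $M_c$ has a compact neighborhood $Y$ disjoint from $F$.

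For $z\in F$, let $\mu_-(z)$ and $\mu_+(z)$ be the indicator functions of $\{a:\mu(z)(a)>\frac23\}$ and $\{a:\mu(z)(a)\ge\frac13\}$. Both lie in $I(z)$, and $\mu_-(z)\le\mu_+(z)$. For $y\in Y$ put
$$B(y)=S(y)\cup\{\mu_+(z):z\in F,\ z\preceq y\},$$
$$u(y)=\min\big(\{w(y)\}\cup\{\mu_-(z'):z'\in F,\ y\preceq z'\}\big).$$
By (iv), the minimum is taken over a finite chain, so $u(y)\in I(y)$. If $z\preceq y\preceq z'$ with $z,z'\in F$, then $z$ and $z'$ lie on different sections, because $y\notin F$. So $\mu_+(z)\le\mu_-(z')$ by (iv). Also $\mu_+(z)\le w(z)=w(y)$. Hence $B(y)\le u(y)$.

We check the closedness hypotheses of Lemma 5.1. The set $\{y:u(y)(a)=0\}$ consists of the points of $Y$ that lie in $A_a^*$ or whose forward orbit meets $\{z\in F:\mu(z)(a)\le\frac23\}$. This last set is compact and disjoint from $A_a$, so closedness follows from (1). The second set in the lemma consists of the points of $Y$ that lie in $A_a$ or in the forward orbit of $\{z\in F:\mu(z)(a)\ge\frac13\}$. This last set is compact and disjoint from $A_a^*$, so (1) applies again. If $\varphi$ is surjective, then $B(y)\supset S(y)\ne\varnothing$.

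Lemma 5.1 gives a continuous $\mu_c:Y\to Q$ with $B\le\mu_c\le u$. These inequalities imply (ii), and they imply (iv) between $c$ and each earlier word, in both orders. As $\eta_c\to0$, the compact sets $W_c$ decrease to $M_c$. On $M_c$ we have $\mu_c(\cdot)(a_j)=c_j$, and $M_c\subset V_{c'}$ for each nonempty proper prefix $c'$. So for small $\eta_c$ we have $W_c\subset Y$, (i) and (iii). This completes the recursion.

Put $\nu_c=\theta\circ(3\mu_c-1)$, applied coordinatewise. This map takes values in $Q$ and satisfies (ii). By (iii), $\nu_c(\cdot)(a_j)=c_j$ for $j\le|c|$. In the situation of (iv),
$$\nu_c(z)(a)>0\ \Longrightarrow\ \nu_{c'}(z')(a)=1. \tag{5}$$

**Step 4: definition of the functions.** If $0<d_c(x)\le\eta_c$, the orbit of $x$ meets $\{d_c=\eta_c\}$ at a unique point $z_c(x)$. By strict monotonicity of $d_c$, this point depends continuously on $x$. The set of points whose forward orbit meets $\Sigma_c$ is
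$$E_c=\{x:\ 0<d_c(x)\le\eta_c,\ e_c(z_c(x))\le\eta_c\}.$$
For $x\in E_c$ put
$$h_c(x)=\max\Big\{0,\ \frac{2d_c(x)}{\eta_c}-1,\ \frac{2e_c(z_c(x))}{\eta_c}-1\Big\},\qquad T_{c,a}(x)=\max\{h_c(x),\ \nu_c(z_c(x))(a)\}.$$
Put $T_{c,a}=1$ outside $E_c$, and define
$$\Lambda_a(x)=\min\Big\{w(x)(a),\ \inf_cT_{c,a}(x)\Big\}.$$
Each $T_{c,a}$ is nondecreasing along orbits, so $\Lambda_a$ is too. By (ii), $\Lambda_a=1$ on $A_a$. Clearly $\Lambda_a=0$ on $A_a^*$.

For each $x$, the map $a\mapsto\Lambda_a(x)$ belongs to $Q$. To see this, first restrict the infimum to finitely many words. The threshold of the resulting map at $t$ is the minimum of $w(x)$ and of the elements $\nu_c(z_c(x))^t$ for which $x\in E_c$ and $h_c(x)\le t$. By (ii) and (5) these elements form a finite chain in $P$, so their minimum lies in $P$. Since $Q$ is closed, the assertion follows on passing to the limit.

**Step 5: continuity.** Fix $a=a_n$. Let $V$ be the union of the sets $V_c$ with $|c|=n$ and $c_n=0$. Let $\Omega$ be the open set of points whose forward orbit meets $V$. Then $A_a^*\subset\Omega$, since $\omega(x)\subset M_c$ for the word given by $c_j=w(x)(a_j)$. Put
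$$\Lambda_a'=\min\Big\{w(\cdot)(a),\ \min_{|c|\le n}T_{c,a}\Big\}.$$

We claim that $\Lambda_a'=0$ on $\Omega$. By monotonicity it suffices to consider $x\in V_c$ with $|c|=n$ and $c_n=0$. If $d_c(x)=0$, then $x\in A_a^*$ and $w(x)(a)=0$. Otherwise $x\in E_c$, $h_c(x)=0$ and $\nu_c(z_c(x))(a)=0$. This proves the claim.

Now let $|c|>n$. If $c_n=1$, then $T_{c,a}\equiv1$. If $c_n=0$, then $\Sigma_c\subset V$ by (i), so $T_{c,a}=1$ outside $\Omega$. Therefore $\Lambda_a=\Lambda_a'$ everywhere.

The open set $\Omega$ and the basin of $A_a$ cover $X$, and $w(\cdot)(a)=1$ on the basin. It thus suffices to show that each $T_{c,a}$ is continuous on the basin.

On the open set $\{d_c>0\}$, continuity follows by pasting, because $E_c$ is relatively closed there and $\{x\in E_c:h_c(x)<1\}$ is open. Now let $d_c(x)=0$ and $x\notin A_a^*$, so that $T_{c,a}(x)=1$. Suppose $x_i\in E_c$ and $x_i\to x$. The times needed to reach $\Sigma_c$ tend to infinity, because $d_c$ vanishes on the orbit of $x$. By (1), all limit points of $z_c(x_i)$ lie in $A_a$. By (ii), $T_{c,a}(x_i)\to1$. Hence $\Lambda_a$ is continuous.

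**Step 6: strictness.** Let $g=\sum_j2^{-j}g_{a_j}$ and
$$\lambda_a(x)=\Lambda_a(x)^{\,2-g(x)}.$$
At each $x$, the same increasing bijection of $[0,1]$ is applied to all coordinates. So properties 1 and 2 of Theorem B hold, and $\lambda_a$ is continuous and nondecreasing along orbits. If $0<\lambda_a(x)<1$, then $x\notin A_a\cup A_a^*$. Hence $g(\varphi_tx)>g(x)$ for $t>0$, which gives the strict inequality in property 3. The final assertion of the theorem follows from (F2). ∎

## 6. Examples

### 6.1 Lattices satisfying the conditions

**Proposition 6.1.** *Among countable lattices:*

1. *$(C_{\rm all})$ holds for Boolean algebras. It also holds for every lattice generated by a set in which any two elements are comparable or have meet $0$, and in particular for chains.*
2. *Each condition $(C_\kappa)$ is preserved by countable coproducts. In particular, free distributive lattices satisfy $(C_{\rm all})$.*
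3. *$(C_{\rm inv})$ holds if $P$ has no three-element chain.*
4. *Both implications $(C_{\rm all})\Rightarrow(C_{\rm sur})\Rightarrow(C_{\rm inv})$ are strict.*

*Proof.* Let $(S_n,q_n)$ bracket $p$. We may assume $q_n\to q\ge p$. If $q=p$, the choice $p_n=q_n$ works.

(1) For a Boolean algebra the order on $P$ is trivial, so $q=p$. Now let $G$ be a generating set as stated. For $r\in P$, the set $G_r=\{g\in G:r(g)=1\}$ is a chain. We have $r'\le r$ exactly when $G_{r'}\subset G_r$, and then $G_{r'}$ is an upper segment of $G_r$. So the elements below any $r\in P$ form a chain.

If $p<q$, choose $g\in G_q\setminus G_p$. Every element of $G_p$ lies above $g$, and $q_n(g)=1$ eventually. Hence $p\le q_n$ for large $n$. Then $S_n\cup\{p\}$ is a chain. Its pointwise supremum $p_n$ lies in $[S_n,q_n]$, and $p_n\to p$.

(2) The Priestley space of a coproduct is the product of the Priestley spaces, so $p_n$ can be chosen one factor at a time. Free lattices are coproducts of three-element chains.

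(3) Here $S_n=\{s_n\}$, and we may assume $s_n\to s\le p$. Either $p=q$, or $p=s$ and we take $p_n=s_n$.

(4) We describe two Priestley spaces and take their lattices of clopen up-sets.

For the first, add an isolated point $m$ to $\{0\}\cup\{1/n:n\ge1\}$, with $m<0$ as the only strict relation. The sequence $(\varnothing,1/n)$ brackets $m$, so $(C_{\rm all})$ fails. Suppose instead that the $S_n$ are nonempty. After passing to a subsequence, either $S_n=\{q_n\}$ for all $n$, which forces $q_n\to p$, or $(S_n,q_n)$ is constant, which forces $p\in[S_n,q_n]$. So $(C_{\rm sur})$ holds.

For the second, take isolated points $s_n,s_n',q_n$ and two limit points $p,q$, with $s_n,s_n'\to p$ and $q_n\to q$. The only strict relations are $s_n<q_n$, $s_n'<q_n$ and $p<q$. By (3), $(C_{\rm inv})$ holds. The sequence $(\{s_n,s_n'\},q_n)$ brackets $p$ and has intervals $\{q_n\}$, so $(C_{\rm sur})$ fails. ∎

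For example, by [6] and part 3, the *entire* attractor lattice of an invertible system lifts to trapping regions whenever its poset of chain components has no three-element chain.

### 6.2 Proof of Theorem C

Let $g(u)=e^{-1/u}\sin(\pi/u)$ for $u>0$, $g(0)=0$, and $g(u)=e^{1/u}$ for $u<0$. This function is smooth, and each $u_n=1/(2n)$ is an attracting zero. On $\mathbb R^2\times\mathbb R^{d-2}$ consider
$$\dot u=g(u),\qquad \dot v=(1-v^2)(v+2)(u^2+v^2),\qquad\dot\zeta=-\zeta .$$
Multiply this field by a compactly supported smooth function equal to $1$ on the ball of radius $10$. Transplant it to a chart of the given $d$-manifold, and extend it by zero. In the plane $\zeta=0$ define the compact invariant sets
$$B=[0,\tfrac12]\times\{-2,1\},\qquad A=B\cup(\{0\}\times[0,1]),\qquad A_n=\{u_n\}\times[-2,1].$$

Each of these sets is an attractor. Indeed, a backward orbit that stays in a small neighborhood of the set has $\zeta=0$ and monotone coordinates $u$ and $v$. It therefore converges to an equilibrium, which belongs to the set if the neighborhood is small enough. The signs of $\dot u$ and $\dot v$ give the following:

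- An orbit whose backward limit has $v=-2$ or $v=1$ has constant $v$.
- An orbit whose backward limit has $u=0$ or $u=u_n$ has constant $u$.
- An orbit whose backward limit has $u\in[0,\frac12]$ keeps $u$ in this interval.
- An orbit with backward limit $(0,0)$ lies in $\{0\}\times[0,1]$.
- An orbit with backward limit $(u_n,-1)$ lies in $A_n$.

So the backward orbit lies in the set, and (F3) applies.

Suppose $k$ is a homomorphic section of $\omega$. Since $A_n\cap A\subset B$, we have $k(A_n)\cap k(A)\subset k(B)$. The points $x_n=(u_n,0)\in A_n$ converge to the origin, which lies in $A\cap B^*$. By (F2), for large $n$ we have $x_n\in k(A_n)\cap k(A)$ and $x_n\notin k(B)$. This is a contradiction. ∎

### 6.3 Theorem B fails under $(C_{\rm inv})$

Let $Z=\{0\}\cup\{1/n:n\ge1\}$. On $X=[0,1]\times[-1,1]$ consider the flow
$$\dot u=0,\qquad\dot v=(1-v^2)\big(v^2+\operatorname{dist}(u,Z)\big).$$
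For each clopen $D\subset Z$, the set $A_D=([0,1]\times\{1\})\cup(D\times[0,1])$ is an attractor, by (F3). These sets, together with $\varnothing$ and $X$, form a sublattice $L$.

The Priestley space of $L$ is the antichain $Z$ with an isolated least point and an isolated greatest point added. It satisfies $(C_{\rm inv})$. Indeed, the only case not covered by the proof of Proposition 6.1(3) is $s<p<q$, and then $[\{s_n\},q_n]=P$ eventually.

However, $L$ has no lift $k$ by closed sets. The origin lies in $A_Z\cap A_\varnothing^*$. So for large $n$ the segment $[0,1/n]\times\{0\}$ would lie in $k(A_Z)\setminus k(A_\varnothing)$. The sets $k(A_{\{1/n\}})$ and $k(A_{Z\setminus\{1/n\}})$ would then partition this segment into two nonempty closed sets, which is impossible.
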